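\documentclass[aps,prd,amsmath,amssymb,10pt,nofootinbib,floatfix,twocolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\Ms}{M_\odot}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\title{Constraints on Dark Matter Substructure and Isocurvature from Dynamical Heating of Cold Stellar Systems in Ultrafaint Dwarfs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter clumps heat the stars of an ultrafaint dwarf galaxy, but the resulting limits are cut off because diffuse clumps are destroyed first.
We extend these limits by using stellar systems that are much colder than the galaxy they live in.
We bound the heating of the stars from below and the damage to the clumps from above, for an arbitrary clump mass function.
For a cored halo, the star cluster in Eridanus~II then excludes clumps with scale densities down to $0.75\,\Ms\,{\rm pc}^{-3}$, an order of magnitude below the reach of Segue-I.
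It limits white-noise dark matter isocurvature to $A_{\rm iso}<3\times10^{-21}$ at $k_0=0.002\,{\rm Mpc}^{-1}$, twenty times below the strongest previous bound.
Wide binaries in Bo\"otes~I independently give $A_{\rm iso}<1.2\times10^{-21}$, if their birth population is the one assumed in recent work.
We also constrain spikes in the curvature and isocurvature spectra at $k=200-2000\,{\rm Mpc}^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Little is known about the distribution of dark matter (DM) on mass scales below those of dwarf galaxies. Yet these scales carry information about both inflation and the origin of the DM. A feature in the inflaton potential can leave a spike in the curvature spectrum. DM produced by a local process after inflation generically has a white-noise isocurvature spectrum (see e.g.~\cite{Amin}). In either case the DM collapses early into clumps too small to form stars, which must be sought through their gravity.

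Graham and Ramani~\cite{GR} showed that such clumps would heat the stars of the ultrafaint dwarf (UFD) Segue-I and make it larger than observed. They excluded clumps of $10-10^8\,\Ms$ with scale densities $\rho_s\gtrsim10\,\Ms\,{\rm pc}^{-3}$, and found $A_{\rm iso}<6\times10^{-20}$ for white noise. To our knowledge this is still the strongest bound on that spectrum. The Ly$\alpha$ forest and galaxy counts probe it at much longer wavelengths~\cite{Lya,Co}. The heating analysis has since been repeated for point masses in many UFDs~\cite{GRR}. The small-scale curvature spectrum has also been constrained with dwarf galaxy densities~\cite{Esteban}, stellar streams~\cite{Ando} and ultracompact minihalos~\cite{BCS}, and most recently with the wide binaries found in Bo\"otes~I~\cite{Shariat,Olea}.

The reach of Ref.~\cite{GR} is set by clump survival. Tides in the dense halo of Segue-I destroy diffuse clumps, and the encounters that heat the stars also heat other clumps. The second effect cannot be avoided by changing the density or age of the host, because these multiply both heating rates equally. What helps is a stellar system that needs less energy per unit mass to be visibly changed.

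Our main target is the star cluster in the UFD Eridanus~II (Eri~II). Brandt~\cite{Brandt} first used it to constrain point masses, and Marsh and Niemeyer~\cite{MN} applied it to ultralight axions. Expanding this cluster to its present size takes only $1.7\,({\rm km/s})^2$, against about $40\,({\rm km/s})^2$ for the stars of Segue-I. In the halo model of Ref.~\cite{GR} its host is also twenty times less dense. We keep the halo model, the minimum initial stellar radius and the clump destruction criterion of Ref.~\cite{GR}, so that the results can be compared. We go beyond its single-mass treatment by letting the whole mass function act on both the stars and the clumps. All numbers follow from closed formulas or from short sums given in the text.

In Section~\ref{sec:heat} we find how much heating the cluster can tolerate. Section~\ref{sec:survival} bounds the damage to the clumps and states the exclusion criterion. The limits are in Section~\ref{sec:results}, and Section~\ref{sec:discussion} discusses their scope.

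\section{Heat Transfer from Clumps to a Star Cluster}
\label{sec:heat}

In this section we set up the model, derive the heating rate for clumps of any size, and bound the time needed to expand the cluster. Numerical formulas are in units of $\Ms$, pc and km/s, in which $G=4.301\times10^{-3}$ and $1\,{\rm Gyr}=1023$.

\subsection{Parametrization of the host and cluster}

Following Refs.~\cite{GR,GRR} we take a cored Dehnen halo, $\rho=\rho_0(1+r/R_{\rm UFD})^{-4}$, with total mass $M_{\rm UFD}=10^9\,\Ms$ and age $T=12$~Gyr. Eri~II contains $1.2\times10^7\,\Ms$ within 369~pc~\cite{Li}, which fixes $R_{\rm UFD}=1243$~pc. The central density, orbital frequency and one-dimensional DM dispersion are
\begin{align}
\rho_0&=0.124, \qquad \Omega^2=\frac{GM_{\rm UFD}}{R_{\rm UFD}^3}=2.24\times10^{-3},\nonumber\\
\sigma&=\left(\frac{GM_{\rm UFD}}{30R_{\rm UFD}}\right)^{1/2}=10.7 .
\end{align}
We take the clump velocities to be Maxwellian. A core is favored by the survival of the cluster~\cite{Amorisco,Contenta}, which lies $23\pm3$~pc from the center in projection~\cite{Simon}. A smaller, denser core is possible~\cite{Simon}, and we vary $\rho_0$ in Section~\ref{sec:iso}.

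The cluster is as old as its host. It has projected half-light radius $R=15$~pc and $M_V\approx-2.7$~\cite{Simon}, so $M_\star=2000\,\Ms$ for a mass-to-light ratio of 2. We assume that it stays in the core, where the potential is harmonic and its internal motion decouples from its orbit. We model it as a self-similarly expanding Gaussian with variance $s^2=R^2/(2\ln2)$ per axis.

Per unit mass, its self-energy is $W_\star=-GM_\star/(2\sqrt\pi s)$ and its energy in the halo potential is $U=3\Omega^2s^2/2$. The virial theorem gives a kinetic energy $U-W_\star/2$. The total is
\begin{align}
E(R)=2U+\frac{W_\star}{2}=4.85\times10^{-3}R^2-\frac{1.43}{R}.
\label{eq:E}
\end{align}
As in Ref.~\cite{GR}, a model is ruled out if the stars would have had to start with $R<2$~pc. The available energy is $E(15)-E(2)=1.69$. Two-body relaxation also expands the cluster, and we conservatively ignore it.

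\subsection{Parametrization of the clumps}

Clump species $i$ is spherical, with mass $M_i$, outer radius $r_i$ and DM fraction $f_i$. All species have the same mean density $\bar\rho=3M_i/(4\pi r_i^3)$. The remaining DM is smooth.

We use two profiles, written in terms of $x=r/r_s$. The first is the NFW core of Ref.~\cite{GR}, $\rho=4\rho_s/[x(1+x)^2]$ cut at $x=1$, for which $\bar\rho=2.317\rho_s$. The second is the Moore profile, $\rho\propto x^{-3/2}(1+x)^{-3/2}$, cut at any $x$. For both, the mean square radius and the gravitational self-energy $E_b$ obey
\begin{align}
\langle r^2\rangle_i\le\frac37r_i^2,\qquad E_b\ge\frac34\frac{GM_i^2}{r_i}.
\label{eq:shape}
\end{align}
For the NFW core, direct integration gives the coefficients $0.411$ and $0.762$. For the Moore profile, the enclosed mass fraction satisfies $\mu(r)\ge(r/r_i)^{3/2}$. Eqn.~\eqref{eq:shape} then follows from $\langle r^2\rangle=\int 2r(1-\mu)\,dr$ and $E_b=\frac12GM^2\int_0^\infty\mu^2r^{-2}dr$.

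\subsection{Heating rate for clumps of any size}

The cluster's velocity dispersion is about $0.7$~km/s, far below $\sigma$. We therefore treat encounters as independent straight-line impulses. Fourier space handles direct and tidal encounters together. Related treatments of extended perturbers are given in Refs.~\cite{Penarrubia,Banik,DelosSchmidt,Olea}.

Let $u(q)$ and $F(q)$ be the Fourier transforms of the clump and target densities, normalized to 1 at $q=0$. A clump passing at speed $v$ gives a kick $\Delta\bm v=-v^{-1}\nabla_\perp\int\Phi\,dz$. The two-dimensional transform of this kick has modulus $4\pi GM|u|/(vq)$.

The target gains internal energy $\Delta E=\frac12(\langle\Delta v^2\rangle-|\langle\Delta\bm v\rangle|^2)$ per unit mass, where the averages are over its particles. The mean kick is a convolution with the target's density, so Parseval's theorem gives
\begin{align}
\int d^2b\,\Delta E&=\frac{4\pi G^2M^2}{v^2}\,L,\nonumber\\
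L&=\int_0^\infty\frac{dq}{q}\,u^2\left(1-F^2\right).
\label{eq:L}
\end{align}
We multiply by the flux $f_i\rho_0v/M_i$ and use $\langle1/v\rangle=\sqrt{2/\pi}/\sigma$. The heating rate per unit mass is
\begin{align}
H=\Gamma\sum_if_iM_iL_i,\qquad\Gamma=\frac{4\sqrt{2\pi}\,G^2\rho_0}{\sigma}.
\label{eq:H}
\end{align}
For Eri~II, $\Gamma T=0.02634$. This is the familiar rate, with a Coulomb logarithm that needs no cutoffs.

There is a useful real-space form of $L$. Let $\bm X$ be the separation of two random particles of the clump, and $\bm Y$ that of two random particles of the target. Then $u^2=\langle\sinc qX\rangle$ and $u^2F^2=\langle\sinc q|\bm X+\bm Y|\rangle$. Frullani's integral gives
\begin{align}
L=\left\langle\ln\frac{|\bm X+\bm Y|}{X}\right\rangle .
\label{eq:real}
\end{align}
Since $\ln r$ is subharmonic in three dimensions, the average over the direction of $\bm Y$ is non-negative for every $\bm X$. Thus $M^2L$ is a sum of non-negative terms over pairs of clump particles. Discarding the outer part of a halo can only lower the heating rate.

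We now bound $L$ for the cluster, which has $F^2=e^{-q^2s^2}$. From $\sinc x\ge1-x^2/6$ we have $u\ge1-t$, where $t=q^2\langle r^2\rangle_i/6$. With $\lambda=6s^2/\langle r^2\rangle_i$,
\begin{align}
L_i\ge\frac12\int_0^1\frac{dt}{t}(1-t)^2\left(1-e^{-\lambda t}\right).
\end{align}
The right side vanishes at $\lambda=0$. Because $e^{-t}\ge1-t$, its $\lambda$ derivative is at least $\frac12\int_0^1(1-t)^{2+\lambda}dt=1/(6+2\lambda)$. Hence $L_i\ge\frac12\ln(1+\lambda/3)$ for any spherical clump. Using Eqn.~\eqref{eq:shape},
\begin{align}
L_i\ge\ell(R/r_i)\equiv\frac12\ln\left(1+\frac{10R^2}{3r_i^2}\right).
\label{eq:ell}
\end{align}
This holds whether the clump is smaller or larger than the cluster.\footnote{Beyond the impulse approximation, adiabatic shielding multiplies the integrand of Eqn.~\eqref{eq:L} by roughly $\exp(-2\omega^2/q^2\sigma^2)$, where the stellar orbital frequency is $\omega\lesssim0.4$. We estimate a reduction of at most 5\% for $r_i\lesssim5$~pc. It reaches about 40\% for our largest clumps while $R\approx2$~pc. In that regime $\ell$ is itself about 40\% below $L$, so we apply no further correction.}

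\subsection{Time needed to expand the cluster}

The mass function enters the heating through
\begin{align}
S=\sum_if_iM_i,\qquad\ln r_0=\frac1S\sum_if_iM_i\ln r_i .
\label{eq:S}
\end{align}
The function $\ell$ is convex in $\ln r_i$, so Jensen's inequality gives $dE/dt\ge\Gamma S\,\ell(R/r_0)$. We separate variables, noting that $E$ increases with $R$. A cluster that starts at $R\ge2$~pc reaches 15~pc no later than
\begin{align}
t_\times=\frac{B(r_0)}{\Gamma S},\qquad B(r)=\int_2^{15}\frac{E'(R)\,dR}{\ell(R/r)},
\label{eq:B}
\end{align}
provided the clumps last that long.

Both $B(r)$ and $r^2/B(r)$ increase with $r$, the latter because $\ln(1+x)/x$ decreases. Simpson's rule in $ln R$ gives, to about 2\%,
\begin{align}
B(r)&\simeq\sum_j\frac{w_j}{\ell(R_j/r)},\\
R_j&=(2,\ 3.31,\ 5.48,\ 9.06,\ 15),\nonumber\\
w_j&=(0.126,\ 0.361,\ 0.185,\ 0.641,\ 0.382).\nonumber
\end{align}
For $r=0.5$, 1, 2, 4, 10 and 24~pc this is $B=0.548$, $0.718$, $1.05$, $1.85$, $6.2$ and $29$.

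\section{Clump survival in Eridanus~II}
\label{sec:survival}

We must now check that the clumps last until $t_\times$. We use the criterion of Ref.~\cite{GR}, which is based on Ref.~\cite{vdB}: a clump is intact until it has absorbed an energy $E_b$. Let $Q$ be the absorbed energy divided by $E_b$. In this section we bound the two main contributions to $Q$.

\subsection{Heating by the host halo}

According to Ref.~\cite{GR}, a clump crosses the host at a rate $v/R_{\rm UFD}$, and each crossing deposits an energy per unit mass
\begin{align}
\frac{\langle r^2\rangle_i\,\Omega^4R_{\rm UFD}^2}{3v^2}\left(1+\frac{0.45\,GM_i}{r_i^3}\frac{R_{\rm UFD}^2}{v^2}\right)^{-3/2}.
\end{align}
We drop the 1 in the bracket, which increases the result. We then use Eqn.~\eqref{eq:shape} and $GM_i/r_i^3=\Omega^2\bar\rho/\rho_0$ to find
\begin{align}
\dot Q_{\rm host}\le0.631\,\Omega\left(\frac{v}{\Omega R_{\rm UFD}}\right)^2\left(\frac{\rho_0}{\bar\rho}\right)^{5/2}.
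\end{align}
The central escape speed is $\Omega R_{\rm UFD}$. For every bound orbit, therefore,
\begin{align}
Q_{\rm host}(t)\le\frac tT\left(\frac{\rho_H}{\bar\rho}\right)^{5/2},\quad\rho_H=\rho_0(0.631\,\Omega T)^{2/5}.
\label{eq:host}
\end{align}
In Eri~II, $\Omega T=581$ and $\rho_H=1.32\,\Ms\,{\rm pc}^{-3}$. For Segue-I the same formula gives $\rho_H\approx50\,\Ms\,{\rm pc}^{-3}$, or $\rho_s\approx20\,\Ms\,{\rm pc}^{-3}$, consistent with the cutoff found in Ref.~\cite{GR}.

Inward migration of the clumps affects this process above $3\times10^4\,\Ms$ in Segue-I~\cite{GR}. At fixed $M_{\rm UFD}$ the migration time scales as $1/(M\Omega)$, and $\Omega$ is almost five times smaller in Eri~II. We restrict to $M\le10^5\,\Ms$ and neglect migration.

\subsection{Harassment by other clumps}

Eqn.~\eqref{eq:H} also applies when the target is a clump. Both bodies now move, so $\Gamma\to\Gamma/\sqrt2$. We keep the central density $\rho_0$ along the whole orbit and ignore adiabatic shielding. Both choices overstate the damage.

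For a target clump $A$ we have $1-F^2\le q^2\langle r^2\rangle_A/3$. Also $\int q\,u_i^2\,dq=\langle X^{-2}\rangle_i\equiv\zeta_i/r_i^2$. Hence $L\le\langle r^2\rangle_A\zeta_i/(3r_i^2)$. By Eqn.~\eqref{eq:shape}, $E_b/M_A\ge\pi G\bar\rho r_A^2$, so the size of the target cancels:
\begin{align}
\dot Q_{\rm cc}\le\frac{\Gamma SZ}{7\sqrt2\,\pi G\bar\rho},\qquad Z=\frac1S\sum_if_iM_i\frac{\zeta_i}{r_i^2}.
\label{eq:cc}
\end{align}

It remains to bound $\zeta$. For two shells of radii $r$ and $tr$, with $t<1$, the mean of $X^{-2}$ is $\operatorname{artanh}(t)/(tr^2)$. This increases with $t$. If $\mu(tr)\ge t^\beta\mu(r)$, it follows that
\begin{align}
\langle X^{-2}\rangle&\le2h_\beta\int\frac{\mu\,d\mu}{r^2},\nonumber\\
h_\beta&=\beta\int_0^1t^{\beta-2}\operatorname{artanh}t\,dt .
\label{eq:zeta}
\end{align}
The NFW core has $\beta=2$ and $h_2=2\ln2$, and the integral can be done in closed form:
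\begin{align}
\zeta\le4\ln2\,\frac{\frac{\pi^2}{12}-\frac12\ln^22+\frac12\ln2-\frac78}{(\ln2-\frac12)^2}<4 .
\end{align}
The Moore profile has $\beta=3/2$ and $h_{3/2}=\frac32(\frac\pi2-\ln2)$. For cuts at $x\to0$ and $x=1,2,3$, Eqn.~\eqref{eq:zeta} gives $\zeta\le3.95$, $6.4$, $9.0$ and $11.7$. We use $\zeta=4+2.5x$, which matches these values to 2\%.

Encounters with stars are negligible. The stellar density times the mass of a star is $\sim10^{-3}\,\Ms^2\,{\rm pc}^{-3}$, while $\rho_0S\gtrsim2\,\Ms^2\,{\rm pc}^{-3}$ for all the Eri~II limits below.

\subsection{Exclusion criterion including destruction}

We evaluate Eqns.~\eqref{eq:host} and \eqref{eq:cc} at $t_\times$ and use $(7\sqrt2\pi G)^{-1}=7.48$. A clump population is excluded if
\begin{align}
\theta&\equiv\frac{t_\times}{T}=\frac{38.0\,B(r_0)}{S}\le1,\label{eq:c1}\\
Q_\times&\equiv\frac{7.48\,B(r_0)\,Z}{\bar\rho}+\theta\left(\frac{1.32}{\bar\rho}\right)^{5/2}\le1.\label{eq:c2}
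\end{align}
The second condition ensures that no clump of any species is destroyed before $t_\times$, so Eqn.~\eqref{eq:B} applies. The first then ensures that the cluster has outgrown its observed size by today.

The factor $\Gamma S$ has canceled from the harassment term. More abundant clumps are destroyed sooner, but they deliver the same heat to the stars beforehand. The lowest density we can probe is therefore set by $B$, which is why a cold target helps.

\section{Results}
\label{sec:results}

We apply Eqns.~\eqref{eq:c1} and \eqref{eq:c2} first to clumps of a single mass, and then to the populations produced by a spike and by white noise. These conditions use the mean heating rate. We therefore also require at least ten close encounters,
\begin{align}
N_{\rm enc}&=\pi\rho_0\langle v\rangle T\sum_i\frac{f_ir_i^2}{M_i}\nonumber\\
&=8.2\times10^4\sum_i\frac{f_ir_i^2}{M_i}\gtrsim10 .
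\end{align}

\subsection{Limits on clumps in Eridanus~II}

For NFW cores of a single mass, $S=fM$, $r_0=r_s=(M/9.71\rho_s)^{1/3}$ and $Z\le4/r_s^2$. The conditions become
\begin{align}
f\ge\frac{38.0\,B}{M},\qquad\frac{125\,r_sB}{M}+\theta\left(\frac{0.57}{\rho_s}\right)^{5/2}\le1 .
\end{align}
Table~\ref{tab:clumps} lists excluded points near the edge of this region. Both inequalities continue to hold when $f$ or $\rho_s$ is raised.

\begin{table}[t]
\caption{Excluded NFW cores of a single mass, in units of $\Ms$, pc and km/s.}
\label{tab:clumps}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$M$&$\rho_s$&$f$&$r_s$&$B$&$\theta$&$Q_\times$&$N_{\rm enc}$\\ \hline
$10^2$&10&0.28&1.01&0.72&0.98&0.91&230\\
$10^3$&1.7&0.07&3.93&1.82&0.99&0.96&89\\
$10^4$&1.1&0.023&9.78&5.99&0.99&0.93&18\\
$10^5$&0.80&0.03&23.4&28.0&0.36&0.98&14\\
$10^5$&0.75&0.10&24.0&29.2&0.11&0.93&47
\end{tabular}
\end{ruledtabular}
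\end{table}

For $f=0.1$, the limit of Ref.~\cite{GR} ends at $\rho_s\approx10\,\Ms\,{\rm pc}^{-3}$ for $M\gtrsim10^{4.5}\,\Ms$, and at higher densities for lighter clumps. At the same $f$ we lower this floor by a factor of 13 at $10^5\,\Ms$. The factor is at least 9 at $10^4\,\Ms$ and about 6 or more at $10^3\,\Ms$. These clumps are also much larger than those constrained with wide binaries in Ref.~\cite{Olea}, which have radii up to about $0.2$~pc.

\subsection{Spikes in the primordial power spectrum}

We add a term $P_k\,k\,\delta(k'-k)$ to the dimensionless curvature spectrum, or a term of the same form with amplitude $P_{\rm iso}$ to the DM isocurvature spectrum. The perturbations are Gaussian. We take a present DM density $\rho_c=3.33\times10^{-8}\,\Ms\,{\rm pc}^{-3}$, $\Omega_c/\Omega_m=0.843$, $k_{\rm eq}=0.0104\,{\rm Mpc}^{-1}$, and $y\equiv a/a_{\rm eq}=3400/(1+z)$.

We treat the baryons as smooth, which slows the growth of structure. The growing mode is then, to within 2\%~\cite{Inman},
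\begin{align}
D=(1+1.402\,y)^{0.902}.
\label{eq:D}
\end{align}
An isocurvature spike has rms density contrast $D\sqrt{P_{\rm iso}}$.

A curvature mode $\mathcal R$ gives $\delta=6.4\,\mathcal R\ln(0.47\sqrt2\,ky/k_{\rm eq})$ in the radiation era~\cite{HS,DelosSilk}. The decaying solution behaves at small $y$ as $\ln y+c$, with $c=\psi(1.402)+\psi(1.902)-2\psi(1)=1.45$ and $\psi$ the digamma function. Subtracting it leaves the growing mode. The two kinds of spike are thus equivalent when
\begin{align}
P_{\rm iso}=\left[6.4\ln(15\,k\,{\rm Mpc})\right]^2P_k .
\end{align}

For the halos we use the model that Delos \emph{et al.}~\cite{Delos} calibrated on simulations of a spiked spectrum. A density peak of height $\nu$ standard deviations collapses at the redshift $z_\nu$ where $\nu D\sqrt{P_{\rm iso}}=\delta_c=1.686$. It forms a halo with
\begin{align}
\rho=\frac{30\rho_c(1+z_\nu)^3}{x^{3/2}(1+x)^{3/2}},\qquad r_s=\frac{0.7}{k(1+z_\nu)} .
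\end{align}
We have used the DM density in place of the total matter density. The inner normalization scatters by less than a factor of two in those simulations. The outer profile is less well tested, and we neglect mergers.

We cut each halo at the radius $x_\nu$ where its mean density equals $\bar\rho$, and treat the rest as smooth:
\begin{align}
M_\nu&=129.3\,\rho_ck^{-3}g(x_\nu),\nonumber\\
\bar\rho&=90\rho_c(1+z_\nu)^3g(x_\nu)/x_\nu^3,\\
g(x)&=2\operatorname{arsinh}\sqrt x-2\sqrt{x/(1+x)}.\nonumber
\end{align}
The comoving number density of peaks is $dn=k^3p(\nu)\,d\nu/(12\sqrt3\pi^2)$. Here $p=e^{-\nu^2/2}f_{\rm BBKS}(\nu)$, and $f_{\rm BBKS}$ is given in Eqn.~(A15) of Ref.~\cite{BBKS}. For $\nu=1,\dots,5$,
\begin{align}
p=(0.026,\ 0.396,\ 0.201,\ 0.0174,\ 0.0004).
\end{align}
A sum in unit steps of $\nu$ reproduces the exact total number of peaks to 2\%. The first and last terms contribute under 2\% of $S$. We therefore use three species, $\nu=2,3,4$, with $f_\nu=0.630\,p(\nu)\,g(x_\nu)$.

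\begin{table*}[t]
\caption{Upper limits on curvature and isocurvature spikes from the Eri~II cluster, with the quantities needed to check Eqns.~\eqref{eq:c1} and \eqref{eq:c2}. The first row has $N_{\rm enc}\approx10$ and the others have more.}
\label{tab:spike}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$k$ [Mpc$^{-1}$]&$P_k$&$P_{\rm iso}$&$\bar\rho$ [$\Ms\,$pc$^{-3}$]&$(x_2,x_3,x_4)$&$S$ [$\Ms$]&$r_0$ [pc]&$Z$ [pc$^{-2}$]&$\theta$&$Q_\times$\\ \hline
200&$4.5\times10^{-8}$&$1.2\times10^{-4}$&2.5&$(0.12,\,0.28,\,0.48)$&630&15.8&0.0198&0.82&0.97\\
500&$8\times10^{-8}$&$2.6\times10^{-4}$&4.0&$(0.20,\,0.45,\,0.77)$&140&6.5&0.125&0.90&0.83\\
1000&$1.8\times10^{-7}$&$6.8\times10^{-4}$&6.5&$(0.40,\,0.84,\,1.38)$&73&3.4&0.514&0.83&0.96\\
2000&$8\times10^{-7}$&$3.5\times10^{-3}$&33&$(0.76,\,1.55,\,2.53)$&32&1.2&5.14&0.93&0.92
\end{tabular}
\end{ruledtabular}
\end{table*}

The limits are in Table~\ref{tab:spike}. A larger amplitude makes the same halos earlier and denser. Raising $\bar\rho$ to keep their masses fixed then lowers both $\theta$ and $Q_\times$.

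To compare with Ref.~\cite{GR}, we grant it the extreme corner of its range, $\rho_s=10\,\Ms\,{\rm pc}^{-3}$ and $f=10^{-4}$. In its baseline Press-Schechter mapping this requires an rms contrast of at least $\delta_c/3.6$ at $1+z=143$. With Eqn.~\eqref{eq:D}, that is $P_k\approx1.4\times10^{-7}$ at $k=200\,{\rm Mpc}^{-1}$, three times our limit. This gain reflects both the new target and the different halo model.

Our values of $P_k$ also lie below the minihalo limits of $(2-5)\times10^{-6}$~\cite{BCS,Olea}, although those assume a locally flat spectrum. We do not improve on the best point of the stellar stream limit~\cite{Ando}. That limit reaches a height of about $10^{-7}$ for a $k^4$ bump, which is an integrated power of a few times $10^{-8}$.

\subsection{White-noise isocurvature}
\label{sec:iso}

Now consider $P_{\rm DM,iso}=A_{\rm iso}(k/k_0)^3$ with $k_0=0.002\,{\rm Mpc}^{-1}$. The variance in a sphere of mass $M$ is $D^2m/M$, where
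\begin{align}
m=\frac{2\pi^2\rho_cA_{\rm iso}}{k_0^3}=8.22\times10^{19}A_{\rm iso}\,\Ms .
\end{align}
Here we use the baseline halo model of Ref.~\cite{GR}. The clumps are the Press-Schechter halos~\cite{PS} present at a redshift $z$ of our choice. They are NFW cores with $\bar\rho=200\rho_c(1+z)^3$, where we again count only the DM. Their mass function is
\begin{align}
M=\nu^2M_0,\quad M_0=\frac{mD^2}{\delta_c^2},\quad df=\sqrt{\frac2\pi}\,e^{-\nu^2/2}d\nu .
\end{align}

Under the weight $M\,df$, the variable $\nu^2$ has a $\chi^2$ distribution with three degrees of freedom. Therefore $\exp\langle\ln\nu^2\rangle=2e^{\psi(3/2)}=2.074$ and $\langle\nu^{-4/3}\rangle=0.802$. Since $r\propto\nu^{2/3}$, the three moments of the full mass function are
\begin{align}
S=M_0,\qquad r_0^3=\frac{M_0}{2.02\,\bar\rho},\qquad Z\le\frac{5.22}{r_0^2}.
\label{eq:wn}
\end{align}

Take $A_{\rm iso}=3\times10^{-21}$ and $1+z=240$. Then $m=0.247$, $D=15.5$, $M_0=20.8$, $\bar\rho=92.1$, $r_0=0.482$ and $B=0.542$. This gives $\theta=0.99$ and $Q_\times=0.99$, with a negligible host term and several hundred close encounters. The point is excluded.

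Increasing $A_{\rm iso}$ at fixed $z$ increases $r_0$, with $S\propto r_0^3$ and $Z\propto r_0^{-2}$. Since $B/r_0^2$ decreases, both conditions continue to hold. Hence
\begin{align}
A_{\rm iso}<3\times10^{-21}\qquad(\text{Eri~II}).
\label{eq:main}
\end{align}
This is twenty times stronger than the limit of Ref.~\cite{GR}. It applies if the spectrum remains white up to $k\approx5\times10^3\,{\rm Mpc}^{-1}$, the scale of these clumps.

It is easy to see how the limit depends on the inputs. Suppose that only a fraction $f_s$ of the clumps survives the assembly of the host, and that clumps are destroyed at $Q=\epsilon$. Saturating both conditions gives
\begin{align}
r_0=\frac{\epsilon}{78.8\,f_s\Gamma T},\quad M_0=\frac{B(r_0)}{f_s\Gamma T},\quad\bar\rho=\frac{39.0\,B(r_0)}{\epsilon\,r_0^2},
\label{eq:solve}
\end{align}
which determines $z$ and $m$. Table~\ref{tab:vary} shows the result of changing one input at a time. The largest effect comes from $\epsilon$. Values below 1 are plausible, since simulations find that repeated shocks do more damage than their summed energy suggests~\cite{Stucker}. Such a change, like $f_s<1$, would weaken the Segue-I limit too. Every entry is more than four times below the unmodified limit of Ref.~\cite{GR}.

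\begin{table}[t]
\caption{Dependence of the white-noise limit on the inputs, from Eqn.~\eqref{eq:solve}. The second row uses the earlier photometry of Ref.~\cite{Crnojevic}. The denser core has the same $M_{\rm UFD}$.}
\label{tab:vary}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Change&$r_0$&$B$&$1+z$&$10^{21}A_{\rm iso}$\\ \hline
None&0.48&0.54&240&3.0\\
$M_\star=4300$, final $R=13$&0.48&0.74&265&4.8\\
$f_s=0.25$&1.93&1.02&117&6.4\\
Initial $R=1$&0.48&0.99&292&7.6\\
$\rho_0=0.5$&0.15&1.08&650&9.8\\
$\epsilon=0.3$&0.14&0.39&710&13\\ \hline
Ref.~\cite{GR}&&&&60
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{White noise and wide binaries in Bo\"otes~I}

Wide binaries are colder still, and they provide a test that does not involve the core of Eri~II. We use the binary candidates of Ref.~\cite{Shariat} with the inputs and statistical test of Ref.~\cite{Olea}, which applied them to clumps of a single mass and to curvature perturbations.

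That analysis starts with 59 binaries of mass $m_b=0.6\,\Ms$ and separation $a$ between 9000 and 16000~au, with $dN/da\propto a^{-1.6}$. A binary survives with probability $e^{-\tau}$, where $\tau$ is the injected energy divided by its binding energy. A model is excluded at 95\% confidence if it predicts fewer than 14.07 survivors. The host has $\rho_0=0.158$ and $T=13$~Gyr. The clump dispersion is $8.5$~km/s, and the clump-star dispersion is $\sigma=9.66$~km/s.

The relative motion of a binary gains $\frac12|\Delta\bm v_1-\Delta\bm v_2|^2$ per unit reduced mass. Repeating the derivation of Eqn.~\eqref{eq:H} gives twice that rate, with $F^2$ replaced by $\sinc qa$. Thus $Y=a$ in Eqn.~\eqref{eq:real}. Subharmonicity gives $\langle\ln|\bm X+\bm Y|\rangle\ge\ln a$, and Jensen's inequality gives $\langle\ln X\rangle\le\frac12\ln(6r_i^2/7)$. So $L_i\ge\ln(1.08\,a/r_i)$. Dividing by the specific binding energy $Gm_b/2a$,
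\begin{align}
\tau\ge\frac{4\Gamma TSa}{Gm_b}\ln\frac{1.08\,a}{r_0}=62.5\,Sa\ln\frac{1.08\,a}{r_0}.
\end{align}

Take $A_{\rm iso}=1.2\times10^{-21}$ and $1+z=1500$. Then $D=3.63$, and Eqn.~\eqref{eq:wn} gives $S=0.458$, $\bar\rho=2.25\times10^4$ and $r_0=0.0216$. At $a=9000$, 12000 and 16000~au we find $\tau\ge0.97$, $1.78$ and $3.0$. The Simpson weights for the distribution of $a$ are $0.197$, $0.663$ and $0.140$, so at most $11.4$ binaries are expected to survive.

The clumps themselves survive easily: Eqn.~\eqref{eq:cc} gives $Q\le0.08$ over the full 13~Gyr. The bound on $\tau$ keeps growing with $A_{\rm iso}$ up to the value in Eqn.~\eqref{eq:main}, because the logarithm stays above $1/3$. Therefore
\begin{align}
A_{\rm iso}<1.2\times10^{-21}\qquad(\text{Bo\"otes~I}),
\end{align}
a factor of fifty below Ref.~\cite{GR}.

This limit is less secure than Eqn.~\eqref{eq:main}. The initial number of binaries is assumed rather than measured. The spectrum must also stay white up to $k\approx1.5\times10^4\,{\rm Mpc}^{-1}$, where $P_{\rm DM,iso}$ approaches unity and the Gaussian collapse model is only approximate. We therefore take Eqn.~\eqref{eq:main} as our main result.

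\section{Discussion}
\label{sec:discussion}

We have shown that cold stellar systems inside UFDs probe substructure that the UFD stars as a whole cannot. The cluster in Eri~II excludes clumps of $10^3-10^5\,\Ms$ at densities roughly ten times lower than before (Table~\ref{tab:clumps}). It strengthens the limit on white-noise isocurvature by a factor of twenty, and the binaries in Bo\"otes~I exclude that amplitude independently. For a production mechanism with order-one fluctuations at a wavenumber $k_*$, we have $A_{\rm iso}\propto k_*^{-3}$. The lower limit on $k_*$ then rises by a factor of $2.7$, provided free streaming does not erase the clumps. Segue-I remains the better probe of dense clumps with a very small DM fraction, and of masses above $10^5\,\Ms$.

The inequalities we derived hold within a model, and the Eri~II limits are not statistical confidence limits. As in Ref.~\cite{GR}, the model has independent encounters, a cored host, self-similar stellar expansion and a sharp threshold for clump destruction. The power spectrum limits further assume that early halos reach the UFD intact. Table~\ref{tab:vary} shows that the improvement survives sizable changes in the individual inputs. Several unfavorable changes together could remove it, as could a dense DM cusp at the position of the cluster.

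There is also room to do better. We discarded each clump once it reached the threshold, although its inner cusp would go on heating the stars. We also attributed all of the cluster's growth to the clumps, although internal relaxation must supply part of it. A simulation of the cluster in a clumpy halo could include both effects and calibrate $\epsilon$ and $f_s$. Finally, since the reach scales with the binding energy of the target, an old cluster fainter than this one in another diffuse dwarf could improve the limits directly.

\end{document}
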